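\documentclass[aps,twocolumn,prd]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{ELECTRON CONTRIBUTIONS TO THE ATOMIC LIMITS\\ ON A PARITY-VIOLATING GAUGE BOSON}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A new gauge boson $U$ with an axial coupling to the electron shifts the weak charge measured in cesium. We extend this shift to include the electrons as a source of the $U$ field: those of the core, at finite boson mass, and those of the Dirac sea. For $m_U\lesssim100$ eV the core matters as much as the protons. The present cesium limit on the electron-quark coupling then becomes 1.5 times stronger if the vector current is $B-L$, and 2.3 times stronger if it is electromagnetic. For a boson of 0.1 to 10 MeV that does not couple to quarks, we obtain a limit on its parity-violating electron coupling which is independent of its decay modes. It is up to a thousand times stronger than the one from M\o ller scattering, and it goes beyond the recent contact-limit bound in both mass range and strength.
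\end{abstract}

\maketitle

\section{Introduction}

An extra $U(1)$ factor in the gauge group brings a neutral spin-1 particle, the $U$ boson, which may be light if its couplings are small \cite{fayet}. Such a particle could mediate the annihilation of light dark matter into $e^+e^-$ \cite{bf}. Its vector couplings $f_V$ are typically a combination of $B$, $L$ and $Q$, and axial couplings $f_A$ may accompany them. Parity violation in atoms tests the product of the two, however the $U$ decays.

From the cesium measurement \cite{wood}, Bouchiat and Fayet \cite{BF} obtained
\be
-0.5\times10^{-3}\,G_F<-\frac{f_{Ae}f_{Vq}}{m_U^2}\,K(m_U)<1.3\times10^{-3}\,G_F ,
\ee
where $K$ corrects for the range of the force \cite{bp}. Dzuba, Flambaum and Stadnik \cite{dfs} later computed $K$ for all masses by many-body methods. The most recent limits on the average nucleon coupling $f_{VN}$ are those of Flambaum and Samsonov \cite{fs}. They are $|f_{Ae}f_{VN}|/m_U^2<2.2\times10^{-8}$ GeV$^{-2}$ for a heavy boson and
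\be
\label{fslim}
|f_{Ae}f_{VN}|<1.7\times10^{-14}
\ee
for a very light one. Ytterbium isotopes give a separate limit on the proton coupling \cite{yb}.

These limits take the nucleus as the only source of the $U$ field, so that a purely leptonic boson escapes them \cite{f07}. For $Z$ exchange the electron-electron term is indeed tiny \cite{ee}. West and Roberts \cite{wr} have recently recomputed it, and drawn from it the first atomic bound on $f_{Ae}f_{Ve}$, in the contact limit. The other direct bound on this product comes from M\o ller scattering \cite{e158,kahn}.

We add two effects which, to our knowledge, have not been included in these limits. One is the finite range of the force between an outer electron and the core. The other is the polarization of the Dirac sea by the nucleus, at finite $m_U$. As we shall see, the first changes (\ref{fslim}) substantially and opens the region below 1 MeV for $f_{Ae}f_{Ve}$. The second strengthens the bound on $f_{Ae}f_{Ve}$ at higher masses. We work in the mean-field approximation, and the theoretical errors we quote are estimates.

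\section{The effective weak charge of an atom}

We use the conventions of Ref.~\cite{BF},
\be
{\cal L}=-\,U_\mu\sum_f\bar f\gamma^\mu(f_{Vf}-\gamma_5f_{Af})f ,
\ee
with $f_{Vp}=2f_{Vu}+f_{Vd}$ and $f_{Vn}=f_{Vu}+2f_{Vd}$. The nucleus has charge $Q_U=Zf_{Vp}+Nf_{Vn}$ and normalized density $\rho_n$.

Every parity-odd amplitude contains one conserved vector current, so the $q^\mu q^\nu/m_U^2$ term of the propagator drops out. With $Y_m=e^{-mr}/4\pi r$ and $\vec\alpha=\gamma_5\vec\Sigma$, the parity-odd interactions that do not involve the nuclear spin are
\begin{align}
H_{eN}&=-f_{Ae}Q_U\,\gamma_5\,(Y_{m_U}*\rho_n),\\
H_{ee}&=-f_{Ae}f_{Ve}\,Y_{m_U}(r_{12})\,\Gamma,\\
\Gamma&=(\gamma_5^{(1)}+\gamma_5^{(2)})(1-\vec\Sigma_1\!\cdot\vec\Sigma_2).
\end{align}

The $6s$--$7s$ amplitude is linear in the perturbation. An operator $\gamma_5\phi(r)$ therefore has the same effect as $\gamma_5\rho_n$ multiplied by $\int w\phi\,d^3r$. This defines a function $w(r)$, with $\int w\rho_n\,d^3r=1$. In particular
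\be
K(m)=m^2\!\int w\,(Y_m*\rho_n)\,d^3r\equiv m^2k(m).
\ee
Comparing with the standard Hamiltonian $G_FQ_W\gamma_5\rho_n/2\sqrt2$, we may write
\be
\label{main}
\boxed{\ \Delta Q_W=-\frac{2\sqrt2}{G_F}\,\frac{f_{Ae}}{m_U^2}\,\big[\,Q_UK+f_{Ve}K_e\,\big]\ }
\ee
The first term is that of Ref.~\cite{BF}. Our task is to compute $K_e(m_U)$.

A closed core of density $n_c$ carries no current, spin or axial charge. Its direct, or Hartree, contribution is then
\be
\label{hartree}
K_e^H=m_U^2\int w\,(Y_{m_U}*n_c)\,d^3r .
\ee
For the exchange term, note that $\Gamma$ vanishes unless the two electrons have the same chirality and form a spin singlet. Such states are odd under the exchange of Dirac indices. Hence
\be
\label{fierz}
H_{ee}(1-P_{12})=H_{ee}(1+P_x),
\ee
where $P_{12}$ exchanges the electrons and $P_x$ only their positions. This is the Fierz identity. The exchange term has the same spinor structure as the direct one, and in the contact limit the two are equal.

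\section{Expression in terms of the inner shells}
\label{sec:core}

For $m_U\geq0.1$ MeV the core contribution comes from distances of order $1/\lambda$, where $\lambda=Z\alpha m_e=0.205$ MeV. All outer $s_{1/2}$ orbitals have the same shape there, as do all outer $p_{1/2}$ orbitals. One $s$--$p$ matrix element thus gives the relative correction to the whole amplitude, as it does for the Breit interaction \cite{ms}. We set $\rho=\lambda r$, $\mu=m_U/\lambda$ and $\gamma=\sqrt{1-Z^2\alpha^2}=0.916$.

We first fix the normalization relativistically. At zero binding energy the Dirac-Coulomb radial functions are \cite{khr}
\be
rf_\kappa\propto(\gamma+\kappa)J_{2\gamma}-\tfrac x2J_{2\gamma-1},\qquad rg_\kappa\propto Z\alpha J_{2\gamma},
\ee
with argument $x=\sqrt{8\rho}$. It follows that $w\propto f_sg_p-f_pg_s\propto J_{2\gamma}^2/r^2$. Setting $w\simeq1$ at the nuclear radius $R=6.2$ fm gives
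\be
\label{w}
w={\cal N}\rho^{2\gamma-2}\,{}_1F_2(2\gamma+\tfrac12;2\gamma+1,4\gamma+1;-8\rho),
\ee
with ${\cal N}=(\lambda R)^{2-2\gamma}=0.428$. Define
\be
F(a,y)={}_2F_2(a,2\gamma+\tfrac12;2\gamma+1,4\gamma+1;-y).
\ee
For $m_UR\ll1$, term-by-term integration gives $K={\cal N}\,\Gamma(2\gamma)\mu^{2-2\gamma}F(2\gamma,8/\mu)$. This equals 0.32, 0.49 and 0.73 at 1, 2.4 and 10 MeV, against 0.33, 0.5 and 0.74 in Ref.~\cite{BF}.

The two $1s$ electrons have a density proportional to $\rho^{2\gamma-2}e^{-2\rho}$. Their Hartree term in the contact limit is therefore
\be
\label{norm}
{\cal N}\,2^{3-2\gamma}\,\frac{\Gamma(4\gamma-1)}{\Gamma(2\gamma+1)}\,F(4\gamma-1,4)=0.177,
\ee
where $F(4\gamma-1,4)=0.211$.

We obtain the mass dependence non-relativistically. In the Thomas-Fermi atom, screening raises the potential energy near the nucleus by $1.79\,Z^{4/3}=0.124\,Z^2$ atomic units. An outer electron thus moves there as if its Coulomb energy were $-Z^2/8$, and its orbitals have the hydrogenic $n=2$ shapes
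\be
\psi_s=(1-\rho/2)\,e^{-\rho/2}\xi,\qquad\psi_p=\vec\sigma\cdot\vec\rho\;e^{-\rho/2}\xi ,
\ee
where $\xi$ is a constant spinor. In terms of their radial parts, $w$ is proportional to
\be
\hat w=\tfrac13\big[R_s(R_p'+2R_p/\rho)-R_pR_s'\big]=(1-\rho/3)\,e^{-\rho}.
\ee

Let the outer electron go from $\vec p$ to $\vec p\,'$, and the core electron from $\vec k$ to $\vec k'$. For the former, $\gamma_5$ reduces to $\vec\sigma\cdot(\vec p+\vec p\,')/2m_e$, and likewise for the latter. The trace of $\Gamma$ over the core spin is then $\vec\sigma\cdot(\vec p+\vec p\,'-\vec k-\vec k')/m_e$. By (\ref{fierz}) the exchange term has this same numerator, but the boson now carries $\vec q=\vec p-\vec k'=\vec p\,'-\vec k$. The numerator is therefore $2\vec\sigma\cdot\vec q/m_e$. For real core orbitals $u_c$, in the normalization of $\hat w$, this gives
\be
X=\frac43\sum_c\int(u_c\psi_s)^\dagger\;\mu^2Y_\mu*\big[\vec\sigma\cdot\vec\nabla(u_c\psi_p)\big]\,d^3\rho .
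\ee

To reduce this to radial form, let $\tilde f_l(q)=\int f\,j_l(q\rho)\,\rho^2d\rho$ and
\be
\label{bracket}
\langle f|g\rangle_l=\frac2\pi\int_0^\infty\tilde f_l\,\tilde g_l\,\frac{\mu^2}{\mu^2+q^2}\,q^2dq .
\ee
With hydrogenic $1s$, $2s$ and $2p$ orbitals, the Hartree and exchange terms of the K and L shells are
\begin{align}
H_K&=8\,\langle e^{-2\rho}|\hat w\rangle_0,\nonumber\\
X_K&=16\,\langle(1-\tfrac\rho2)e^{-3\rho/2}|(1-\tfrac\rho2)e^{-3\rho/2}\rangle_0,\nonumber\\
H_L&=\langle(1-\rho+\tfrac{\rho^2}2)e^{-\rho}|\hat w\rangle_0,\\
X_L&=\tfrac23\langle(1-\tfrac\rho2)^2e^{-\rho}|(3-3\rho+\tfrac{\rho^2}2)e^{-\rho}\rangle_0\nonumber\\
&\quad+\tfrac16\langle\rho(1-\tfrac\rho2)e^{-\rho}|\rho(4-\rho)e^{-\rho}\rangle_1 .\nonumber
\end{align}
The transforms follow by differentiating $\int\rho^{l+1}e^{-b\rho}j_l\,d\rho=l!\,(2q)^l/(b^2+q^2)^{l+1}$ with respect to $b$. With $t=1+q^2$, the four products $\tilde f\tilde g$, coefficients included, are respectively
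\be
\begin{gathered}
\frac{256\,q^2}{3(4+q^2)^2t^3},\qquad\frac{256\,q^4}{(q^2+9/4)^6},\\
\frac{32\,q^2(q^2-1)(q^2-2)}{3t^7},\qquad\frac{32\,q^4(q^2-1)}{t^7}.
\end{gathered}
\ee
Integrating by residues, with $z=2\mu/3$, we find
\begin{align}
H_K&=\frac{32}{81}\,\frac{\mu^2(\mu^3+7\mu^2+16\mu+4)}{(\mu+2)^2(\mu+1)^3},\\
X_K&=\frac{32}{81}\,\frac{z^2(3z^4+18z^3+38z^2+18z+3)}{3(1+z)^6},\\
H_L+X_L&=\frac{\mu^2(3\mu^5+21\mu^4+50\mu^3+14\mu^2+35\mu+5)}{24(1+\mu)^7}.
\end{align}
As (\ref{fierz}) requires, $H_K$ and $X_K$ both tend to $32/81$ at large $\mu$, and $H_L$ and $X_L$ both tend to $1/16$. Both shells contribute positively at every mass. Matching to (\ref{norm}) gives
\be
\label{core}
K_e^{\rm core}=\eta\,(H_K+X_K+H_L+X_L),
\ee
with $\eta=0.177\times81/32=0.448$.

Two many-body results test this expression.
\begin{itemize}
\item For a point source, the same model gives $K=\eta\mu^2(\mu+\frac13)/(\mu+1)^3$. At 10 and 100 keV this lies within 8\% of Ref.~\cite{dfs}.
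\item The $Z$-exchange amplitude of Ref.~\cite{wr} amounts to a shift of $Q_W$ of magnitude 0.022. Our contact value $K_e^{\rm core}=0.41$ gives 0.018 to 0.031, for $1-4\sin^2\theta$ between 0.045 and 0.075.
\end{itemize}
The main omissions are the higher shells and relativistic corrections of order $Z^2\alpha^2=0.16$ to the mass dependence. The L shell is only 14 to 21\% of the K shell, so the sum over shells converges quickly. We assign an error of 25\% to (\ref{core}).

\section{Contribution of the Dirac sea}

The nucleus also attracts electrons of the sea. To first order in its field, their number density in momentum space is $Z\Pi(q^2)$, with
\be
\Pi=\frac\alpha{3\pi}\int_{4m_e^2}\frac{\Phi_V(s)\,ds}{s+q^2},\qquad\Phi_V=\frac{\beta(3-\beta^2)}2,
\ee
and $\beta^2=1-4m_e^2/s$. Each value of $s$ contributes a Yukawa cloud, whose effect on the atom is $K(\sqrt s)$. Such a decomposition has been used for $\gamma$--$Z$ mixing \cite{long}.

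The Hartree term is $\gamma$--$U$ kinetic mixing \cite{holdom}. Its divergent part renormalizes $f_{Vp}$, which we define at $q^2=0$. The remainder is $\Pi(q^2)-\Pi(0)$, multiplied by the $U$ propagator. We use
\be
\frac{q^2}{s+q^2}\,\frac{m_U^2}{m_U^2+q^2}=\frac{m_U^2}{s-m_U^2}\left[\frac s{s+q^2}-\frac{m_U^2}{m_U^2+q^2}\right].
\ee
The Hartree term then adds $-(Z\alpha/3\pi)I_V$ to $K_e$, where
\be
I_V=\int\frac{ds}s\,\Phi_V\,\frac{m_U^2\,[K(\sqrt s)-K(m_U)]}{s-m_U^2}.
\ee

The exchange term is the parity-odd part of the $U$ correction to the electron-photon vertex, that is, an anapole form factor. It vanishes at large $q^2$ and so obeys an unsubtracted dispersion relation. Its absorptive part describes a pair, created along $\vec n\,'$, which is rescattered along $\vec n$ by $t$-channel $U$ exchange.

By the Fierz identity, this rescattering is the $s$-channel contact amplitude $VA+AV$ multiplied by $1/(1+ay)$. Here
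\be
a=\frac{s-4m_e^2}{m_U^2},\qquad y=\frac{1-c}2,\qquad c=\vec n\cdot\vec n\,' .
\ee
In the centre-of-mass frame, the spin sums of two pair currents are
\be
\begin{gathered}
T_{VV}^{ij}=2s(\delta^{ij}-\beta^2n^in^j),\quad T_{AA}^{ij}=2s\beta^2(\delta^{ij}-n^in^j),\\
T_{AV}^{ij}=2is\beta\,\epsilon^{ijk}n^k .
\end{gathered}
\ee
We project the final pair on the axial current and obtain
\begin{multline}
{\rm tr}\,[T_{AA}(\vec n)T_{VV}(\vec n\,')+T_{AV}(\vec n)T_{AV}(\vec n\,')]\\
=4s^2\beta^2\,[2-\beta^2(1-c^2)+2c]\\
=16s^2\beta^2(1-y)(1-\beta^2y).
\end{multline}
For $a=0$ the spectral function must reduce to $\Phi_V$, by (\ref{fierz}). This fixes its normalization:
\be
\label{phia}
\Phi_A(s)=3\beta\int_0^1\frac{(1-y)(1-\beta^2y)}{1+ay}\,dy .
\ee
Altogether,
\be
K_e^{\rm sea}=\frac{Z\alpha}{3\pi}(I_A-I_V),\qquad I_A=\int\frac{ds}s\,\Phi_A\,K(\sqrt s),
\ee
with $Z\alpha/3\pi=0.0426$.

As a check, take $m_U\gg m_e$ and $K=1$. Then
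\be
I_A=\ln\frac{m_U^2}{m_e^2}-\frac53-3\!\int_0^1\!(1-y)^2\ln y\,dy=\ln\frac{m_U^2}{m_e^2}+\frac16 ,
\ee
which is the result of Marciano and Sirlin for the $Z$ \cite{msir}.

Table~\ref{tab} gives $I_A$ and $I_V$. They follow from the trapezoidal rule with step $1/2$ in the variable $u$ defined by $\sqrt s=2m_e\cosh u$, with $K$ interpolated from Ref.~\cite{BF}. Binding corrections to the vertex should change $I_A$ by at most about $K(m_U)$, which is below 8\% of $K_e$.

A model may instead specify $f_{Vp}$ at a high scale $\Lambda$. If only the electron runs in the loop, $K_e$ then receives the further positive term
\be
\label{run}
\frac{Z\alpha}{3\pi}\Big(\ln\frac{\Lambda^2}{m_e^2}-\frac53\Big)K(m_U),
\ee
which is $0.97\,K$ for $\Lambda=100$ GeV.

\section{Screening effects for a very light $U$ boson}

When the range of the force exceeds the size of the atom, all 54 core electrons contribute, and $w$ is needed at all distances. The necessary information is contained in the many-body amplitudes of Ref.~\cite{dfs}, Table I. Dividing them by their contact value gives:
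\begin{center}
\begin{tabular}{c|cccc}
$m$ (keV)&$\leq0.1$&1&10&100\\ \hline
$k(m)$ (MeV$^{-2}$)&1.24&2.02&3.37&2.47
\end{tabular}
\end{center}

Write the core form factor as $54\sum_ia_iM_i^2/(M_i^2+q^2)$, with $\sum_ia_i=1$. Partial fractions turn (\ref{hartree}) into
\be
\label{pf}
\frac{K_e^H}{m_U^2}=54\sum_ia_i\,\frac{M_i^2}{M_i^2-m_U^2}\,\big[k(m_U)-k(M_i)\big].
\ee
For $m_U\lesssim100$ eV this is $54\,[k(0)-\bar k]$, where $\bar k=\sum_ia_ik(M_i)$.

We evaluate $\bar k$ in two ways.
\begin{itemize}
\item Moli\`ere's form of the Thomas-Fermi screening function \cite{mol} has $a_i=(0.35,\,0.55,\,0.10)$ and, for cesium, $M_i=(4.8,\,19.2,\,96)$ keV. Interpolating $k$ linearly in $\ln m$ gives $\bar k=2.99$ MeV$^{-2}$.
\item The choice $a_i=(0.03,\,0.76,\,0.21)$ and $M_i=(1,\,10,\,100)$ keV reproduces the same function $\sum_ia_ie^{-M_ir}$ to about 0.03. It needs no interpolation and gives $\bar k=3.14$ MeV$^{-2}$.
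\end{itemize}
The result is stable because $k$ has a broad maximum at the screening scale. With $\bar k=3.0\pm0.3$ MeV$^{-2}$, the Hartree term is $-95\pm16$ MeV$^{-2}$.

Exchange is small in comparison. The K and L shells of Sec.~\ref{sec:core} give $+1.2$ MeV$^{-2}$. For the core as a whole we may use a Fermi gas. At the Fermi surface the exchange operator is $\gamma_5\phi$, with
\be
\phi=\int_{k<p_F}\frac{2\,d^3k}{(2\pi)^3}\,\frac{\hat p\cdot(\vec p-\vec k)}{p_F\,|\vec p-\vec k|^2}=\frac{p_F}{4\pi^2}.
\ee
This is the potential of a charge $p_Fr/\pi$, which never exceeds about 1.1 in the Thomas-Fermi atom. We therefore estimate exchange at no more than 4 MeV$^{-2}$. The sea term in $K_e/m_U^2$ is 0.3 MeV$^{-2}$ at 0.1 MeV, and grows only logarithmically below that mass until binding cuts it off.

We adopt $K_e/m_U^2=-90\pm20$ MeV$^{-2}$. For $m_U\lesssim100$ eV, Eq.~(\ref{main}) becomes
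\be
\label{light}
\boxed{\ \Delta Q_W\simeq-\frac{2\sqrt2\,f_{Ae}}{G_F\,{\rm MeV}^2}\,\big[68f_{Vp}+97f_{Vn}-90f_{Ve}\big]\ }
\ee

The sign of the last term can be understood from $k(0)<k(10\ {\rm keV})$. This inequality shows that the outer part of the atom cancels much of the amplitude generated near the nucleus. The core acts mainly on that outer part. If its charge is opposite to that of the nucleus, it removes most of the cancellation.

Since $K_e$ is positive at 0.1 MeV, it must vanish at some intermediate mass. We quote no limit between 100 eV and 0.1 MeV.

\section{Experimental limits on $f_{Ae}f_{Vq}$ and $f_{Ae}f_{Ve}$}

We begin with the quark couplings of a very light boson. The limit (\ref{fslim}) refers to $f_{VN}=0.41f_{Vp}+0.59f_{Vn}$. With the same data and the same confidence level, Eq.~(\ref{light}) replaces it by
\be
|f_{Ae}\,(0.41f_{Vp}+0.59f_{Vn}-0.55f_{Ve})|<1.7\times10^{-14},
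\ee
where the last coefficient is uncertain by 0.12.

If the vector charge is any combination of $B-L$ and $Q$, then $f_{Ve}=-f_{Vp}$, and the electrons reinforce the protons. For $m_U\lesssim100$ eV we obtain
\be
\label{qlim}
\boxed{\ \begin{aligned}
B-L:&\quad|f_{Ae}f_{Vp}|<1.1\times10^{-14}\\
Q:&\quad|f_{Ae}f_{Vp}|<1.8\times10^{-14}
\end{aligned}\ }
\ee
The previous values were $1.7\times10^{-14}$ and $4.1\times10^{-14}$. The gains are $1.55\pm0.12$ and $2.3\pm0.3$, and they do not depend on the value adopted for $\Delta Q_W$. The combination to which cesium is blind moves from $f_{Vn}=-0.71f_{Vp}$ to $f_{Vn}\simeq-1.6f_{Vp}$, near which the limit is weaker than was thought.

Ytterbium covers this direction. The isotope comparison bounds the part of the amplitude that is independent of $N$, and it gave $|f_{Ae}f_{Vp}|<1.6\times10^{-12}$ \cite{yb}. That part includes the electrons. In ytterbium, the four values of $k$ are in the ratios $0.89:1.4:3.8:2.2$ \cite{dfs}. Moli\`ere's $M_i=(5.2,\,21,\,104)$ keV then give $\bar k/k(0)\simeq3.5$. For $f_{Ve}=-f_{Vp}$ and any $f_{Vn}$, the Hartree approximation thus lowers this limit to about $5\times10^{-13}$.

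We turn to a boson that does not couple to the nucleus. The current values $Q_W=-72.41(42)$ and $Q_W^{SM}=-73.26(1)$ \cite{ek} give $\Delta Q_W=0.85\pm0.42$. A disputed radiative correction would change this to $0.26\pm0.42$ \cite{fs}. We use $|\Delta Q_W|<1.7$, which covers both at two standard deviations. Then
\be
\label{elim}
\boxed{\ |f_{Ae}f_{Ve}|<7.0\times10^{-12}\ \frac{(m_U/{\rm MeV})^2}{|K_e(m_U)|}\ }
\ee
Table~\ref{tab} lists the values. For $m_U\lesssim100$ eV the limit is about $10^{-13}$.

\begin{table}[t]
\caption{\label{tab}The factor $K_e=K_e^{\rm core}+K_e^{\rm sea}$ for cesium, with an estimated error of 25\%, and the limits on $|f_{Ae}f_{Ve}|$ in units of $10^{-12}$. The quark couplings vanish at $q^2=0$ in case (a). They vanish at $\Lambda=100$ GeV in case (b), which includes (\ref{run}). The row $K$ is from Ref.~\cite{BF}.}
\begin{tabular}{c|ccccccc}
\hline
$m_U$ (MeV)&0.1&0.5&1&2.4&5&10&20\\ \hline
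$K$&0.025&0.20&0.33&0.50&0.63&0.74&0.83\\
$K_e^{\rm core}$&0.053&0.28&0.36&0.40&0.41&0.41&0.41\\
$I_A$&0.06&0.50&0.98&1.9&2.9&4.0&5.2\\
$I_V$&0.003&0.05&0.13&0.35&0.64&1.0&1.4\\
$K_e$&0.055&0.30&0.39&0.46&0.50&0.54&0.57\\ \hline
limit (a)&1.3&5.9&18&87&350&1300&4900\\
limit (b)&0.9&3.6&9.8&43&160&560&2000\\ \hline
\end{tabular}
\end{table}

The contact limit of the core term, on which the bound of Ref.~\cite{wr} rests, fails below about 1 MeV. At 0.1 MeV it would overstate the signal sevenfold. At higher masses the sea adds to it with the same sign. For the same data, this strengthens the bound at 10 MeV by a factor 1.3 in case (a), and by a factor 3 in case (b).

M\o ller scattering allows a shift of at most 0.016 in the weak charge of the electron \cite{e158,ek}. The $U$ boson shifts it by
\be
-\frac{\sqrt2}{G_F}\,f_{Ae}f_{Ve}\left[\frac1{m_U^2+|t|}+\frac1{m_U^2+|u|}\right],
\ee
where the harmonic mean of the two momentum transfers $|t|$ and $|u|$ is about 0.022 GeV$^2$. For a light boson this gives $|f_{Ae}f_{Ve}|\lesssim1.5\times10^{-9}$, somewhat stronger than the figure $10^{-8}$ of Ref.~\cite{kahn}. Our limit (a) is stronger still up to 10 MeV. The gain is about 80 at 1 MeV, and about 1000 at 0.1 MeV.

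Finally, Ref.~\cite{BF} warned that vector and axial couplings may cancel in the magnetic anomaly. With $x=m_U/m_e$ one has \cite{lev}
\begin{align}
8\pi^2\delta a_e&=f_{Ve}^2F_V-f_{Ae}^2F_A,\nonumber\\
F_V&=\int_0^1\frac{2v^2(1-v)\,dv}{v^2+(1-v)x^2},\\
F_A&=\int_0^1\frac{2v(1-v)(4-v)+4v^3/x^2}{v^2+(1-v)x^2}\,dv .\nonumber
\end{align}
Dropping either term of the denominators shows that $F_V\leq\min(1,\,2/3x^2)$ and $F_A\leq16/3x^2$. For $m_U\geq0.1$ MeV, Eq.~(\ref{elim}) then implies $2\sqrt{F_VF_A}\,|f_{Ae}f_{Ve}|\lesssim3\times10^{-11}$.

Both determinations of $\alpha$ are covered by $8\pi^2|\delta a_e|<1.3\times10^{-10}$ \cite{ae}. We now use the identity
\be
(f_{Ve}^2F_V+f_{Ae}^2F_A)^2=(8\pi^2\delta a_e)^2+4F_VF_A\,f_{Ae}^2f_{Ve}^2 .
\ee
It shows that the sum of the two contributions obeys the same limit as their difference, to within 3\%. For a leptonic boson the cancellation therefore offers no escape. The same numbers show that (\ref{elim}) is at least eight times stronger than the product of the two separate $g-2$ limits.

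\section{Conclusion}

The electrons of the atom must be counted among the sources of a light $U$ field. For $m_U\lesssim100$ eV they tighten the cesium limit on $f_{Ae}f_{Vq}$ by a factor 1.5 for a $B-L$ vector current, and 2.3 for an electromagnetic one. Between 0.1 and 10 MeV they give the strongest laboratory limit we know of on $f_{Ae}f_{Ve}$ that is independent of the decay modes. The case made in Ref.~\cite{BF} for nearly parity-conserving couplings thus no longer requires a coupling to quarks.

The improvement has limits. Above 0.1 MeV the new term changes the bound on $f_{Ae}f_{Vq}$ by only a few percent when $|f_{Ve}|\lesssim|f_{Vp}|$, so we claim no gain on that product there. Cesium constrains one combination of couplings, in which the nuclear and electronic terms could cancel. Searches that assume a decay mode \cite{na64} and stellar arguments are stronger where they apply. So are products of separate bounds on $f_A$ and $f_V$ at very low mass \cite{comb}. A many-body calculation of $H_{ee}$ at finite range would reduce our errors and fill the interval from 100 eV to 0.1 MeV.

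\end{document}
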